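\documentclass{siamltex}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\Dt}{\widetilde{\mathscr D}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\widehat\nabla}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Uniqueness and Lipschitz stability for an elastic inclusion
from a single Cauchy data pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an isotropic elastic inclusion in a homogeneous
isotropic body from one static traction and the displacement it causes on
part of the boundary. In the plane we prove that every nonzero traction
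determines a polygonal inclusion, convex or not, together with its two
elastic moduli. The linearized forward map is injective, too, and the
inverse problem is Lipschitz stable. We only require that both the shear
and the bulk modulus jump, and this is necessary. In three dimensions we show
that every nonzero traction determines a convex polyhedral inclusion which is
stiffer or softer than the background.
\end{abstract}

\begin{AMS}
{\sc 35R30, 35J57, 74B05, 74G75}
\end{AMS}

\section{Introduction}
\label{Sec:Intro}
The displacement $u$ of an elastic body $\Omega\subset\R^d$, $d=2,3$, under
an equilibrated surface traction $f$ satisfies
\begin{equation}\label{eq:lame}
   \Div\sigma=0\quad\text{in }\Omega,\qquad
   \sigma\nu=f\quad\text{on }\partial\Omega,\qquad
   \sigma=\lambda(\Div u)I+2\mu\sym u,
\end{equation}
where $\sym u$ is the symmetric gradient. We describe the material by its
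shear modulus $\mu$ and its bulk modulus $K=\lambda+2\mu/d$, and suppose that
\begin{equation}\label{eq:moduli}
   (\mu,K)=\begin{cases}(\mu_-,K_-)&\text{in }\D,\\
   (\mu_+,K_+)&\text{in }\Omega\setminus\overline\D,\end{cases}
\end{equation}
with positive constants, of which $\mu_+$ and $K_+$ are known. Can the
inclusion $\D$ and its moduli be found from one such experiment?

For the scalar analogue, the inverse conductivity problem, polygons and
polyhedra are the classical test case. Friedman and Isakov~\cite{FrIs89}
obtained uniqueness for convex ones that lie sufficiently deep inside
$\Omega$. Barcel\'o, Fabes, and Seo~\cite{BFS94} replaced the depth condition
by a special choice of the current, and Seo~\cite{Seo96} treated nonconvex
polygons with two special currents. Hanke~\cite{Hank24} proved that Seo's
problem is Lipschitz stable. More recently, Tsou~\cite{Tsou26} derived a
logarithmic estimate for convex polyhedra from one measurement, and
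Dai~\cite{Dai26} a Lipschitz estimate for a polygon and its conductivity from
the Dirichlet-Neumann map.

For the Lam\'e system the known identification results use infinitely many
experiments. This applies to the uniqueness theorem of Ikehata, Nakamura, and
Tanuma~\cite{INT99}, to the logarithmic estimate of Alessandrini, Di~Cristo,
Morassi, and Rosset~\cite{ADMR14}, and to the Lipschitz estimate for
polyhedra by Aspri et al.~\cite{Aspr25}. One experiment is known to yield
bounds for the volume of an inclusion~\cite{AMR02} and the convex hull of a
polygonal cavity~\cite{IkIt09}. Corner scattering results such as
\cite{BDLM22} concern a jump of the density, which is a lower order
coefficient. To our knowledge it has been open whether one measurement
determines an inclusion of the form \eqref{eq:moduli}, even when $\D$ is a
convex polygon.

We settle this problem for all polygons. If
\begin{equation}\label{eq:contrast}
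   \mu_-\neq\mu_+\qquad\text{and}\qquad K_-\neq K_+,
\end{equation}
then \emph{every} traction $f\neq0$ determines $\D$, $\mu_-$, and $K_-$, with
Lipschitz stability. Convexity is not needed, no angles or depths are
exceptional, and the displacement may be recorded on any open part of
$\partial\Omega$. Condition \eqref{eq:contrast} cannot be weakened: the field
$u(x)=x$ is not perturbed by any inclusion with $K_-=K_+$, nor is a pure
shear by any inclusion with $\mu_-=\mu_+$. For $d=3$ we prove uniqueness of
convex polyhedra and, more generally, of the convex hull of a polyhedron.
Uniqueness of nonconvex polyhedra and Lipschitz stability in three dimensions
are not claimed.

Our starting point is Hanke's argument in \cite{Hank24}. If a shape
derivative of the data vanishes, then the derivative of the state vanishes
outside $\D$. Each of the two edges at a vertex then prescribes this
derivative inside $\D$, and the corner singularities make the two
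prescriptions incompatible unless the vertex is at rest. Compactness turns
this injectivity into a Lipschitz estimate, as in Bacchelli and
Vessella~\cite{BaVe06} and Bourgeois~\cite{Bour13}.

Hanke compares the two \emph{leading} singular terms, one of which must be
present by Seo's choice of the currents. That guarantee comes from the
maximum principle and is not available for the Lam\'e system. We work at the
other end of the corner expansion instead. We show that every nonzero
traction excites \emph{infinitely many} exponents at every vertex, and we
compare the edges as the exponent tends to infinity. The reason why this
works is specific to elasticity: a jump of $\mu$ drives the large exponents
away from the real axis. The same asymptotics give uniqueness, which is an
input in \cite{Hank24} but has to be proved here.

Section~\ref{Sec:forward} contains the analysis of $u$ near a vertex.
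Uniqueness for the inverse problem and for its linearization is proved in
Section~\ref{Sec:inverse}, and the stability estimate
(Theorem~\ref{Thm:Lipschitz}) in Section~\ref{Sec:Lipschitz}. Polyhedra are
the subject of Section~\ref{Sec:3D}.

\section{The forward problem for a polygonal inclusion}
\label{Sec:forward}
In the whole paper $\Omega$ is a bounded Lipschitz domain with connected
boundary, and $\Sigma\subset\partial\Omega$ is nonempty and relatively open.
We fix $f\in L^2(\partial\Omega;\R^d)\setminus\{0\}$, orthogonal to the
infinitesimal rigid motions. By Korn's inequality, \eqref{eq:lame} has
exactly one weak solution $u\in H^1(\Omega;\R^d)$ whose trace is orthogonal
to these motions in $L^2(\Sigma)$. We put
\[
   \Lambda_f(\D)=u|_\Sigma ,
\]
regarding the moduli $\mu_-,K_-$ as part of the inclusion. The subscripts $-$
and $+$ always refer to $\D$ and to $\Omega\setminus\overline\D$.

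Until the end of Section~\ref{Sec:Lipschitz} let $d=2$. An inclusion is
\emph{admissible} if \eqref{eq:contrast} holds, $\overline\D\subset\Omega$,
and $\D$ is the interior of a simple closed polygonal line whose angles at
the vertices $x_1,\dots,x_n$ differ from $\pi$. The corresponding vectors
$\xx=(x_1,\dots,x_n,\mu_-,K_-)$ form an open subset of $\R^{2n+2}$.

The data are a smooth function of $\xx$. Indeed, displacements of the
vertices define a field $h$ on $\partial\D$ by linear interpolation. Near any
point of $\partial\D$ this is the restriction of an affine map, so a
partition of unity provides an extension $h\in C_c^\infty(\Omega;\R^2)$ which
is linear in the displacements. For small $h$ the diffeomorphism
$\mathrm{id}+h$ takes $\D$ to the perturbed polygon. Pulling back the weak
form of \eqref{eq:lame} gives a coercive form whose coefficients are smooth
on either side of $\partial\D$ and depend smoothly on $\xx$. Hence the pulled
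back solution is a smooth function of $\xx$ with values in $H^1(\Omega)$. By
the regularity theory for transmission problems \cite[Chapter~4]{McLe00} the
same holds in every $C^k$ norm up to either side of a compact part of an open
edge. We write $\partial\Lambda_f(\D)$ for the derivative of the data with
respect to $\xx$.

We identify $\R^2$ with $\C$ and recall the Kolosov-Muskhelishvili potentials
\cite{Musk53}. In a disk contained in $\Omega$ there is an Airy function
$U\in H^2$ with $\sigma_{11}=\partial_2^2U$, $\sigma_{22}=\partial_1^2U$, and
$\sigma_{12}=-\partial_1\partial_2U$. Its gradient
$F=\partial_1U+i\partial_2U$ is unique up to a constant. With
$\kappa=1+2\mu/K$ define $\varphi$ and $\chi$ by
\begin{equation}\label{eq:KM}
   2\mu u=\kappa\varphi-\overline\chi,\qquad F=\varphi+\overline\chi .
\end{equation}
Then $\varphi$ and $\psi=\chi-\bar z\varphi'$ are holomorphic in either
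material, and $\varphi'$ is determined by $\nabla u$. Since $u$ and $F$ do
not jump, we have
\begin{equation}\label{eq:edge}
   \overline{\chi_\pm}=p_\pm\varphi_\pm+q_\pm\varphi_\mp
   \qquad\text{on the edges of }\D,
\end{equation}
where
\[
   p_\pm=\frac{\mu_\mp\kappa_\pm+\mu_\pm}{\mu_\mp-\mu_\pm},\qquad
   q_\pm=\frac{\mu_\pm(\kappa_\mp+1)}{\mu_\pm-\mu_\mp}=1+p_\mp .
\]
These four numbers are real and nonzero. The map
$(\mu_-,K_-)\mapsto(p_+,p_-)$ is injective with nonsingular Jacobian, because
$p_+$ is a nonconstant M\"obius function of $\mu_-$ alone and $p_-$ is a
nonconstant affine function of $\kappa_-$.

Now fix a vertex with interior angle $\alpha$, and let $\alpha_-=\alpha$ and
$\alpha_+=2\pi-\alpha$. Choose coordinates in which the two materials occupy
the sectors
\[
   S_-:\ |\arg z|<\alpha_-/2,\qquad S_+:\ |\arg z-\pi|<\alpha_+/2
\]
of a disk $|z|<r_0$. The \emph{first} and \emph{second} ray of a sector are
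meant in counterclockwise order. Put $H=\{s\in\C:\Re s<\log r_0\}$.

\begin{lemma}\label{Lem:reflect}
The potentials $\varphi_\pm,\psi_\pm$ continue holomorphically across the
open edges. The functions $\Phi_\pm(s)=\varphi_\pm(e^s)$ and
$\Psi_\pm(s)=\psi_\pm(e^s)$ continue holomorphically from their half strips
to $H$.
\end{lemma}

\begin{proof}
On an edge $\bar z$ is an affine function of $z$. Therefore $\chi_\pm$ agrees
there with a function which is holomorphic on its own side, and
$\overline{\chi_\pm}$ with one which is holomorphic on the mirror image.
Thus the right-hand side of
$p_\pm\varphi_\pm=\overline{\chi_\pm}-q_\pm\varphi_\mp$ extends to the side
opposite to that of $\varphi_\pm$, and Morera's theorem continues
$\varphi_\pm$. Afterwards \eqref{eq:edge} continues $\psi_\pm$. In the
variable $s$ the reflections take place at horizontal lines. If all four
functions are holomorphic on their half strips widened by $t\geq0$ on both
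sides, then this step replaces $t$ by $t+\min\{\alpha_+,\alpha_-\}$, and it
can be repeated indefinitely.
\end{proof}

Let $\E$ be the commutative ring of finite sums
$a(\gamma)=\sum_la_l(\gamma)e^{i\gamma t_l}$ with polynomials $a_l$ and real
$t_l$. It acts on holomorphic functions on $H$ by
\[
   (ag)(s)=\sum_l a_l(d/ds)\,g(s+it_l),
\]
so that $e^{\gamma s}$ is multiplied by $a(\gamma)$. In particular,
$e_\pm=e^{i\gamma\alpha_\pm}$ acts as the shift by $i\alpha_\pm$.

Denote by $X_\pm$ the trace of $\varphi_\pm$ on the first ray of $S_\pm$, and
by $Y_\pm$ the trace of $\overline{\varphi_\pm}$ on the second one, both as
functions of $s=\log|z|$. They are holomorphic on $H$ by
Lemma~\ref{Lem:reflect}. The trace of $\varphi_\pm$ on the second ray is
$e_\pm X_\pm$, and that of $\overline{\varphi_\pm}$ on the first ray is
$e_\pm Y_\pm$. With the notation $g^*(s)=\overline{g(\bar s)}$ we thus have
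\begin{equation}\label{eq:star}
   X_\pm^*=e_\pm Y_\pm,\qquad Y_\pm^*=e_\pm X_\pm,\qquad (ag)^*=a^*g^* .
\end{equation}

On the ray with angle $\theta$ there holds
$\chi_\pm=e^{-2i\theta}\Phi_\pm'(s+i\theta)+\Psi_\pm(s+i\theta)$. If we apply
$e_\pm$ to the trace of $\chi_\pm$ on the first ray and subtract the result
from its trace on the second ray, then $\Psi_\pm$ drops out and
$-2i\sin\alpha_\pm\,e_\pm X_\pm'$ remains. By \eqref{eq:edge} these two
traces are $p_\pm e_\pm Y_\pm+q_\pm Y_\mp$ and
$p_\pm Y_\pm+q_\pm e_\mp Y_\mp$, respectively. Hence
\[
   p_\pm(1-e_\pm^2)Y_\pm+q_\pm(e_\mp-e_\pm)Y_\mp
   +2i\sin\alpha_\pm\,e_\pm X_\pm'=0 .
\]
The same computation for $\overline{\chi_\pm}$ gives these equations with $X$
and $Y$ interchanged. For $\eps=\pm1$ it follows that
\begin{equation}\label{eq:system}
   M_\eps\begin{bmatrix}X_++\eps Y_+\\X_-+\eps Y_-\end{bmatrix}=0,\qquad
   M_\eps=\begin{bmatrix}m_+&q_+(e_--e_+)\\q_-(e_+-e_-)&m_-\end{bmatrix},
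\end{equation}
where
\[
   m_\pm=p_\pm(1-e_\pm^2)+2i\eps\gamma e_\pm\sin\alpha_\pm .
\]
Let
\begin{equation}\label{eq:det}
   \Theta_\eps=\det M_\eps=m_+m_-+q_+q_-(e_+-e_-)^2,\qquad
   \Theta=\Theta_1\Theta_{-1}.
\end{equation}
Multiplying \eqref{eq:system} by the adjugate matrix we obtain
\begin{equation}\label{eq:scalar}
   \Theta_\eps(X_\pm+\eps Y_\pm)=0,\qquad \Theta X_\pm=\Theta Y_\pm=0 .
\end{equation}
The zeros of $\Theta$ are the familiar exponents of a bimaterial corner,
cf.\ Bogy and Wang~\cite{BoWa71}. Since $q_\pm=1+p_\mp$, the function
$\Theta_\eps$ is affine in each of $p_+$ and $p_-$, with
\[
   B_\pm:=\partial\Theta_\eps/\partial p_\pm
   =(1-e_\pm^2)m_\mp+q_\pm(e_+-e_-)^2 .
\]

\begin{lemma}\label{Lem:zeros}
Every unbounded set of zeros of $\Theta$ in $\{\Im\gamma\geq0\}$ contains a
sequence along which $\Im\gamma\to\infty$ and the following statements hold
with some $\eps=\pm1$ and some sign $\star\in\{+,-\}$, the opposite sign
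being denoted by $\circ$:
\begin{itemize}
\item[\rm(i)] $2i\eps\gamma e_\star\sin\alpha_\star\to-p_\star$ and
$\Im\gamma/\log|\gamma|\to1/\alpha_\star$;
\item[\rm(ii)] $\Theta_\eps(\gamma)=0$, $\Theta_{-\eps}(\gamma)\neq0$, and
$\Theta(\gamma-1)\neq0$;
\item[\rm(iii)] $B_\star$ is bounded away from zero, while $B_\circ\to0$ and
$B_\circ\neq0$.
\end{itemize}
In particular, $\Theta$ has only finitely many real zeros.
\end{lemma}

\begin{proof}
Choose a sequence of zeros of one $\Theta_\eps$ with $|\gamma|\to\infty$. As
$|e_\pm|\leq1$, the product $m_+m_-$ is bounded by \eqref{eq:det}. Along a
subsequence with bounded $\Im\gamma$ both factors would tend to infinity.
Hence $\Im\gamma\to\infty$, so that $e_\pm\to0$ and $m_+m_-\to0$. Along a
subsequence one factor $m_\star$ tends to zero. This is the first limit in
(i), and taking absolute values gives the second.

Let $l\in\{0,1\}$ and $\eps'=\pm1$, and suppose that
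$\Theta_{\eps'}(\gamma-l)=0$ infinitely often. Then (i) also holds along a
subsequence of the points $\gamma-l$, with $\eps'$ in place of $\eps$. The
sign $\star$ is the same because $\alpha_+\neq\alpha_-$. Comparing the limits
we find $\eps'e^{-il\alpha_\star}=\eps$, hence $l=0$ and $\eps'=\eps$. So
(ii) holds after finitely many terms have been dropped.

By (i), $|\gamma e_\circ|=|\gamma|^{1-\alpha_\circ/\alpha_\star+o(1)}$ tends
to zero or to infinity. Thus $|m_\circ|$ tends to $|p_\circ|$ or to infinity,
which gives the claim on $B_\star$. Further, $B_\circ\to0$ because
$m_\star\to0$. Finally, $\Theta_\eps=0$ implies
\[
   m_\circ B_\circ=q_\circ(e_+-e_-)^2
   \bigl(2i\eps\gamma e_\circ\sin\alpha_\circ-1+e_\circ^2\bigr).
\]
This is eventually nonzero, since $e_+=e_-$ only for real $\gamma$.
\end{proof}

To say which exponents are present in $u$, without discussing the convergence
of a corner expansion, we introduce the ideal
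\[
   \I=\{a\in\E: aX_+=aY_+=aX_-=aY_-=0\},
\]
and call the set $Z\subset\C$ of its common zeros the \emph{spectrum} of $u$
at the vertex. By \eqref{eq:scalar} it is a subset of the discrete set of
zeros of $\Theta$, and by \eqref{eq:star} it is symmetric with respect to the
real axis. We shall use two rules.
\begin{itemize}
\item[(R1)] If a matrix $N$ over $\E$ with four columns annihilates
$(X_+,Y_+,X_-,Y_-)^T$, then $N(\gamma)$ has a nontrivial null vector for
every $\gamma\in Z$.
\item[(R2)] If a matrix $N$ over $\E$ with two columns annihilates
$(X_+,Y_+)^T$, then $N(\gamma)$ has a nontrivial null vector for every
$\gamma\in Z\setminus\R$. In particular, if $aX_+=aY_+=0$, then $a$ vanishes
on $Z\setminus\R$.
\end{itemize}
The first rule holds because all $4\times4$ minors of $N$ belong to $\I$, by
Cramer's rule. In the second case every $2\times2$ minor $a$ annihilates
$X_+$ and $Y_+$, and then the first row of \eqref{eq:system} shows that
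$(e_+-e_-)a\in\I$.

We also need the spectral synthesis theorem of Schwartz~\cite{Schw47}.

\begin{result}\label{Thm:Schwartz}
Every closed translation invariant subspace of $C^\infty(\R)$ is the closed
linear span of the functions $t^le^{i\gamma t}$, $\gamma\in\C$,
$l=0,1,\dots$, that it contains.
\end{result}

The next result is our substitute for Seo's condition on the currents.

\begin{proposition}\label{Prop:infinite}
At every vertex of an admissible inclusion the spectrum $Z$ is infinite.
Consequently it contains a sequence as in Lemma~\ref{Lem:zeros}, and
$\varphi_+$ has no holomorphic extension to a neighborhood of the vertex.
\end{proposition}

\begin{proof}
Suppose that $Z$ is finite. On a vertical line in $H$ the smooth functions
annihilated by $\I$ form a closed translation invariant space. It contains
only finitely many of the functions in Theorem~\ref{Thm:Schwartz}, because
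$\gamma$ must lie in $Z$ and $l$ must be less than its multiplicity as a zero
of $\Theta$. Hence $\varphi_\pm$ are finite linear combinations of functions
$z^\gamma(\log z)^l$. Continuing them along an edge we see that the
potentials $\varphi_\pm$ at the next vertex are holomorphic in a full
neighborhood of that vertex. The functions $X_\pm$ of the next vertex are
therefore power series in $e^s$. By \eqref{eq:scalar} and
Lemma~\ref{Lem:zeros} these series terminate. So $\varphi_\pm$ are
polynomials, and by \eqref{eq:edge} so are $\psi_\pm$.

By analyticity, \eqref{eq:KM} with these polynomials represents $u_\pm$ in
all of $\D$ and $\Omega\setminus\overline\D$. The difference $F_+-F_-$ is
constant along $\partial\D$ since the tractions agree, and hence it is zero
there. Thus \eqref{eq:edge} holds on all edges. Write the line through the
$j$th edge as $\bar z=\omega_jz+c_j$ with $|\omega_j|=1$. For the vectors
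$\varphi=(\varphi_+,\varphi_-)^T$ and $\psi=(\psi_+,\psi_-)^T$ and the real
coefficient matrix $P$ of \eqref{eq:edge} we obtain
\begin{equation}\label{eq:psi}
   \psi(z)=P\varphi^*(\omega_jz+c_j)-(\omega_jz+c_j)\varphi'(z),
   \qquad z\in\C,\ j=1,\dots,n .
\end{equation}
Assume that $\varphi=az^k+bz^{k-1}+\dots$ with $a\neq0$ and $k\geq2$. Then
the vectors
\begin{align*}
   A&=\omega_j^kP\bar a-k\omega_ja,\\
   A'&=kc_j(\omega_j^{k-1}P\bar a-a)+\omega_j^{k-1}P\bar b-(k-1)\omega_jb
\end{align*}
do not depend on $j$.

If the edges have only two directions, then each direction belongs to two
different lines. The formula for $A'$ gives $\omega_j^{k-1}P\bar a=a$. So
$A=(1-k)\omega_ja$ for two different values of $\omega_j$, which is
impossible.

Otherwise choose a component $\iota$ with $a_\iota\neq0$. The function
$|A_\iota+k\omega a_\iota|$ has the same value at three points $\omega$ of the
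unit circle, whence $A_\iota=0$. So
$\omega_j^{k-1}(P\bar a)_\iota=ka_\iota$, and $\omega_j^{k-1}$ is independent
of $j$. The formula for $A'$ now shows that $\omega_jz_0+c_j$ is independent
of $j$ for $z_0=-b_\iota/(ka_\iota)$. For two adjacent edges the only
solution of $\omega_jz+c_j=\omega_{j+1}z+c_{j+1}$ is their common vertex.
Thus all vertices equal $z_0$, which is impossible, too.

Therefore $\varphi$ has degree at most one, and by \eqref{eq:psi} and
\eqref{eq:KM} the fields $u_\pm$ are affine. They agree on two nonparallel
lines, and so they coincide. The constant matrix $\sigma_--\sigma_+$
annihilates two independent normals and must vanish. Taking its trace and its
trace free part, we infer from \eqref{eq:contrast} that $\sym u=0$. This
contradicts $f\neq0$, and $Z$ is infinite.

Being discrete and symmetric, $Z$ has an unbounded part in
$\{\Im\gamma\geq0\}$, to which Lemma~\ref{Lem:zeros} applies. If $\varphi_+$
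were holomorphic at the vertex, then $e^{2\pi i\gamma}-1$ would annihilate
$X_+$ and $Y_+$, and $Z$ would be real by (R2). This is not the case.
\end{proof}

\section{The inverse problem for a polygonal inclusion}
\label{Sec:inverse}
Quantities that belong to a second inclusion $\Dt$ carry a tilde. We first
show what the exterior field reveals about a corner.

\begin{lemma}\label{Lem:corner}
Let two admissible inclusions have a common vertex, with exterior sectors
given by the intervals $(\theta_1,\theta_2)$ and
$(\tilde\theta_1,\tilde\theta_2)$ of polar angles. Assume that $u=\tilde u$
near the vertex for all angles in a common open subinterval. Then
\[
   \theta_1+\theta_2=\tilde\theta_1+\tilde\theta_2
   \qquad\text{and}\qquad \tilde\alpha\in\{\alpha,2\pi-\alpha\}.
\]
\end{lemma}

\begin{proof}
Choose the free constants so that $F=\tilde F$, and hence
$\varphi_+=\tilde\varphi_+$, in the common sector. Put
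$t_j=\tilde\theta_j-\theta_j$ and $\beta=(t_1+t_2)/2$. The local coordinates
of the two corners differ by a rotation through $\beta$, under which
$\varphi$ transforms like a vector. Therefore
\[
   \tilde X_+=e^{-i\beta}e^{i\gamma t_1}X_+,\qquad
   \tilde Y_+=e^{i\beta}e^{-i\gamma t_2}Y_+ .
\]
Take a sequence in $Z$ as in Lemma~\ref{Lem:zeros}, and apply (R2) to the
equations \eqref{eq:scalar} of both corners. For each $\gamma$ of the
sequence we get $(\xi,\eta)\neq0$ such that
\[
   \Theta_\eps(\gamma)(\xi+\eps\eta)=0,\qquad
   \tilde\Theta_\eps(\gamma)(\tilde\xi+\eps\tilde\eta)=0
   \qquad\text{for both }\eps=\pm1,
\]
where $\tilde\xi=e^{-i\beta}e^{i\gamma t_1}\xi$ and
$\tilde\eta=e^{i\beta}e^{-i\gamma t_2}\eta$. In particular
$\tilde\Theta(\gamma)=0$, and after passing to a subsequence
Lemma~\ref{Lem:zeros} holds for both corners. By part (ii) one of
$\Theta_{\pm1}(\gamma)$ and one of $\tilde\Theta_{\pm1}(\gamma)$ is nonzero.
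Hence $|\xi|=|\eta|\neq0$ and $|\tilde\xi|=|\tilde\eta|$, that is,
$(t_1+t_2)\Im\gamma=0$. This is the first claim. The second one follows from
the limit of $\Im\gamma/\log|\gamma|$ in part (i).
\end{proof}

As in \cite{FrIs89}, the global argument starts at an extreme point of the
two inclusions.

\begin{theorem}\label{Thm:unique}
If two admissible inclusions satisfy $\Lambda_f(\D)=\Lambda_f(\Dt)$, then
$\D=\Dt$, $\mu_-=\tilde\mu_-$, and $K_-=\tilde K_-$.
\end{theorem}

\begin{proof}
The difference $u-\tilde u$ has zero Cauchy data on $\Sigma$. Its extension
by zero across $\Sigma$ solves a constant coefficient Lam\'e system and is
analytic. So it vanishes near $\Sigma$, and then near the whole connected
boundary $\partial\Omega$. Extending it by zero to the complement of $\Omega$
we conclude that
\begin{equation}\label{eq:G}
   u=\tilde u\quad\text{in }G\cap\Omega,
\end{equation}
where $G$ is the unbounded component of the complement of
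$\overline{\D\cup\Dt}$.

Let $v$ be an extreme point of the convex hull of $\overline{\D\cup\Dt}$, say
a vertex of $\D$. If $v$ were not in the closure of $\Dt$, then
$\tilde\varphi_+$ would continue $\varphi_+$ to a neighborhood of $v$,
contrary to Proposition~\ref{Prop:infinite}. So $v$ is a vertex of both
polygons. Both interior angles are less than $\pi$, and the exterior sectors
share a half disk contained in $G$. By Lemma~\ref{Lem:corner} the two sectors
have the same bisector and the same opening, so they coincide.

Now let $v$ be any common vertex at which the exterior sectors coincide and
lie in $G$. The two edges that leave $v$ in counterclockwise direction are on
the same ray. Let $w$ be the nearer of their end points. The polygons
coincide near each point of the open segment from $v$ to $w$, and hence the
exterior side of this segment lies in $G$. If $w$ were a vertex of only one
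polygon, then the exterior potential of the other one would extend
holomorphically to a neighborhood of $w$ by Lemma~\ref{Lem:reflect}. In view
of \eqref{eq:G} this contradicts Proposition~\ref{Prop:infinite} again. So
$w$ is a common vertex. The exterior sectors at $w$ start from the same ray,
and they have the same bisector by Lemma~\ref{Lem:corner}. Thus they coincide
and lie in $G$. Going once around the boundary we obtain $\D=\Dt$.

It follows that $u_+=\tilde u_+$. Fix a vertex and a sequence in $Z$ as in
Lemma~\ref{Lem:zeros}. By \eqref{eq:scalar} the product
$\tilde\Theta_\eps\Theta_{-\eps}$ annihilates $X_+$ and $Y_+$, so that
$\tilde\Theta_\eps(\gamma)=0$ along the sequence by (R2) and (ii). Applying
the lemma to $\tilde\Theta$ as well, we find $\tilde p_\star=p_\star$ from
(i). Then
$0=\tilde\Theta_\eps(\gamma)-\Theta_\eps(\gamma)
=(\tilde p_\circ-p_\circ)B_\circ$, and (iii) gives $\tilde p_\circ=p_\circ$.
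Hence the moduli agree.
\end{proof}

We turn to the linearized problem, where we compare the two edges at a vertex
as in \cite{Hank24}.

\begin{theorem}\label{Thm:injective}
For every admissible inclusion the derivative
$\partial\Lambda_f(\D):\R^{2n+2}\to L^2(\Sigma;\R^2)$ is injective.
\end{theorem}

\begin{proof}
Let $\dot\xx$ be in the null space, and let $h$ be the field associated with
its vertex displacements. A dot denotes the derivative at $t=0$, taken at a
fixed point of space, for the inclusions with parameters $\xx+t\dot\xx$. The
field $\dot u_+$ solves the Lam\'e system in the connected set
$\Omega\setminus\overline\D$ and has zero Cauchy data on $\Sigma$. Hence
$\dot u_+=0$.

Fix a vertex, and normalize $F$ for all $t$ to vanish at some fixed point of
$S_+$. Then $\dot\varphi_+=\dot\chi_+=0$. The function
$J=\overline{\chi_+}-p_+\varphi_+-q_+\varphi_-$ vanishes on the edges. Its
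tangential derivative is therefore zero, and its derivative in the direction
$h$ equals $2(h\cdot\nu)\nu\,\partial_zJ$, where the outer normal $\nu$ of
$\D$ is read as a complex number. Differentiating \eqref{eq:edge} on the
moving edges, we see that the function
$W=q_+\dot\varphi_-+\dot q_+\varphi_-$, which is holomorphic in $S_-$ and
continuous up to the open edges, has the boundary values
\[
   W=2(h\cdot\nu)\,\nu\,
   \bigl(\overline{\varphi_+'}-p_+\varphi_+'-q_+\varphi_-'\bigr)
   -\dot p_+\varphi_+ .
\]
On the $j$th ray of $S_-$, $j=1,2$, we have $h\cdot\nu=a_j+b_j|z|$ with real
$a_j,b_j$, and $\nu$ equals $-ie^{-i\alpha/2}$ and $ie^{i\alpha/2}$,
respectively. So the two traces of $W$ are
\begin{align*}
   W_1&=-2i(a_1e^{-s}+b_1)\,T_1'-\dot p_+e_+X_+,&
   T_1&=e^{-i\alpha}Y_+-p_+e_+X_+-q_+X_-,\\
   W_2&=2i(a_2e^{-s}+b_2)\,T_2'-\dot p_+X_+,&
   T_2&=e^{i\alpha}e_+Y_+-p_+X_+-q_+e_-X_- .
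\end{align*}
Each of them determines $W$, and consequently $W_2=e_-W_1$. This identity has
the form
\[
   L'=e^sR,\qquad L=a_2T_2+a_1e^{-i\alpha}e_-T_1,
\]
where $R$ is a linear combination of $X_\pm,Y_\pm$ with coefficients in $\E$.
Since $\Theta R=0$, the element $\gamma\,\Theta(\gamma-1)$ of $\E$
annihilates $L$. Reflection of the whole problem in the bisector
interchanges $a_1$ with $a_2$ and $X_\pm$ with $Y_\pm$. So the same element
annihilates the expression obtained from $L$ by these interchanges.

Take a sequence in $Z$ as in Lemma~\ref{Lem:zeros}, and apply (R1) to
\eqref{eq:system} together with these two relations. Let
$(\xi_+,\eta_+,\xi_-,\eta_-)$ be the resulting null vector. As
$M_{-\eps}(\gamma)$ is nonsingular, we have $\eta_\pm=\eps\xi_\pm$ and
$M_\eps(\gamma)(\xi_+,\xi_-)^T=0$. The first row of this system shows that
$\xi_+\neq0$. Normalizing $\xi_+=1$ we get
\[
   \rho:=q_+e_-\xi_-=\frac{m_+e_-}{e_+-e_-}.
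\]
This number has a real limit $\rho_0$, by Lemma~\ref{Lem:zeros}\,(i). Indeed,
if $\alpha<\pi$, then $e_+/e_-\to0$ and $\rho=-(1+o(1))m_+$, which tends to
$0$ for $\star=+$ and to $-p_+$ for $\star=-$. If $\alpha>\pi$, then
$e_-/e_+\to0$ and $\rho=(1+o(1))\,2i\eps\gamma e_-\sin\alpha_++o(1)$, which
tends to $0$ for $\star=+$ and to $p_-$ for $\star=-$.

Because $\gamma\,\Theta(\gamma-1)\neq0$, the null vector satisfies the two
relations without this factor. Letting $\gamma\to\infty$ and using
$e_\pm\to0$, we arrive at
\[
   a_2(p_++\rho_0)+e^{-i\alpha}a_1\rho_0=0,\qquad
   a_1(p_++\rho_0)+e^{-i\alpha}a_2\rho_0=0 .
\]
Here $e^{-i\alpha}$ is not real, while all other numbers are. The imaginary
parts give $a_1\rho_0=a_2\rho_0=0$, and then $a_1=a_2=0$ since $p_+\neq0$.
Thus $h$ is orthogonal to both normals at the vertex and vanishes there. The
vertex was arbitrary, and so $h=0$.

It remains to treat the moduli, for a fixed polygon. The reflection formulas
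in the proof of Lemma~\ref{Lem:reflect} show that $X_\pm$ and $Y_\pm$ are
differentiable in $t$, locally uniformly on $H$, and we know that
$\dot X_+=\dot Y_+=0$. Differentiation of \eqref{eq:scalar} therefore yields
$\dot\Theta_\eps(X_++\eps Y_+)=0$, so that $\dot\Theta_\eps\Theta_{-\eps}$
annihilates $X_+$ and $Y_+$. By (R2) and Lemma~\ref{Lem:zeros}\,(ii),
\[
   0=\dot\Theta_\eps(\gamma)=\dot p_\star B_\star+\dot p_\circ B_\circ
\]
along our sequence. Part (iii) of the lemma gives first $\dot p_\star=0$ and
then $\dot p_\circ=0$. Hence $\dot\mu_-=\dot K_-=0$, and $\dot\xx=0$.
\end{proof}

\section{Lipschitz stability for a polygonal inclusion}
\label{Sec:Lipschitz}
We use the geometric a priori bounds of \cite{Hank24}. For $N\geq3$ and
$\delta>0$ let $\mathcal B_{N,\delta}$ consist of the admissible inclusions
with at most $N$ vertices for which
\begin{itemize}
\item[(a)] each vertex has distance at least $\delta$ from the edges that do
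not end in it, and $\D$ has distance at least $\delta$ from $\partial\Omega$;
\item[(b)] each angle differs from $0$, $\pi$, and $2\pi$ by at least
$\delta$;
\item[(c)] $\mu_-,K_-\in[\delta,1/\delta]$, $|\mu_--\mu_+|\geq\delta$, and
$|K_--K_+|\geq\delta$.
\end{itemize}
For each number of vertices the corresponding vectors $\xx$ form a compact
set of admissible parameters.

\begin{theorem}\label{Thm:Lipschitz}
For every nonzero equilibrated traction $f$ there is a constant $C$,
depending only on $N$, $\delta$, $\Omega$, $\Sigma$, $\mu_+$, $K_+$, and $f$,
such that
\[
   d_H(\partial\D,\partial\Dt)+|\mu_--\tilde\mu_-|+|K_--\tilde K_-|
   \leq C\,\|\Lambda_f(\D)-\Lambda_f(\Dt)\|_{L^2(\Sigma)}
\]
for all $\D,\Dt\in\mathcal B_{N,\delta}$, where $d_H$ is the Hausdorff
distance.
\end{theorem}

\begin{proof}
Otherwise there are pairs $\D_l,\Dt_l\in\mathcal B_{N,\delta}$ for which the
left-hand side, denoted by $r_l$, exceeds $l$ times the norm on the right.
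Passing to a subsequence we may assume that each of the two sequences has a
fixed number of vertices and that the parameter vectors $\xx_l$ and
$\tilde\xx_l$ converge. The numbers $r_l$ are bounded, so the two limit
inclusions have the same data. They coincide by Theorem~\ref{Thm:unique}.
After relabeling vertices, $\xx_l$ and $\tilde\xx_l$ thus converge to the
same vector, which belongs to some admissible $\D$. The data being $C^1$ in
the parameters, we have
\[
   \Lambda_f(\D_l)-\Lambda_f(\Dt_l)
   =\partial\Lambda_f(\D)(\xx_l-\tilde\xx_l)+o(|\xx_l-\tilde\xx_l|).
\]
By Theorem~\ref{Thm:injective} the norm of this difference is at least
$c|\xx_l-\tilde\xx_l|$ for some $c>0$ and all large $l$. On the other hand,
linear interpolation along corresponding edges shows that
$r_l\leq3|\xx_l-\tilde\xx_l|$. This is a contradiction.
\end{proof}

This compactness argument is the one from \cite{BaVe06,Bour13,Hank24}. It
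does not provide a value for $C$.

\section{The case of a polyhedral inclusion}
\label{Sec:3D}
Now let $d=3$. By a polyhedral inclusion we mean a Lipschitz domain $\D$ with
$\overline\D\subset\Omega$ and connected exterior, whose boundary is a finite
union of planar polygons, and whose shear modulus satisfies
$\mu_-\neq\mu_+$. The exponents at a vertex are no longer explicit. We can
nevertheless show that polynomial solutions have bounded degree.

\begin{lemma}\label{Lem:3D}
Let $\mu_-\neq\mu_+$, and fix three planes through the origin with linearly
independent normals. There is a number $m_0$ with the following property. If
$u_\pm$ are homogeneous polynomial solutions of degree $m>m_0$ of the Lam\'e
systems with moduli $(\mu_\pm,K_\pm)$, and if $u_+=u_-$ and
$\sigma_+\nu=\sigma_-\nu$ on the three planes, then $u_+=u_-=0$.
\end{lemma}

\begin{proof}
We use the Fischer norm
$\|\sum_\beta c_\beta x^\beta\|^2=\sum_\beta\beta!\,|c_\beta|^2$, which is
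invariant under orthogonal changes of variables, cf.~\cite{Shap89}. For a
homogeneous polynomial $g$ of degree $m$ one reads off from the monomials
that
\begin{equation}\label{eq:Fischer}
\begin{aligned}
   \|\partial_jg\|&\leq\sqrt m\,\|g\|,&\qquad
   \|x_jg\|&\leq\sqrt{m+1}\,\|g\|,\\
   \|(\partial_3g)|_{x_3=0}\|&\leq\|g\|,&
   \|g\|&\leq\|g|_{x_3=0}\|+\|\partial_3g\| .
\end{aligned}
\end{equation}
Let $m\geq2$. The constants $C$ below are independent of $m$.

In either material put $\vartheta=\Div u$ and $k=(\lambda+\mu)/(2\mu)>0$.
Then $\Delta u=-2k\nabla\vartheta$, so that $\vartheta$ and the classical
auxiliary field $V=u+k\vartheta x$ are harmonic, and
$\Div V=(1+k(m+2))\vartheta$. With $Q=\|V_+\|+\|V_-\|$ we deduce from
\eqref{eq:Fischer} that
\begin{equation}\label{eq:theta}
   \|\vartheta_\pm\|\leq Cm^{-1/2}Q,\qquad\|u_\pm\|\leq CQ .
\end{equation}

Rotate one of the planes to $x_3=0$, write
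$\Delta'=\partial_1^2+\partial_2^2$, and let $[\,\cdot\,]$ denote the
difference of the polynomials that belong to the two materials. On the plane
we have, in either material,
\begin{align*}
   \sigma_{33}&=(\lambda+2\mu)\vartheta-2\mu(\partial_1u_1+\partial_2u_2),\\
   \partial_1\sigma_{13}+\partial_2\sigma_{23}
     &=(\lambda+2\mu)\partial_3\vartheta+2\mu\Delta'u_3,\\
   x_1\sigma_{13}+x_2\sigma_{23}
     &=\mu\bigl((m-1)u_3+\partial_3(x\cdot u)\bigr).
\end{align*}
The second line uses the Lam\'e system, the third one Euler's identity.
Neither the left-hand sides nor the tangential derivatives of $u$ jump. In
terms of the harmonic polynomial $g=[(\lambda+2\mu)\vartheta]/(2[\mu])$ we
therefore get, on $x_3=0$ and for either material,
\begin{equation}\label{eq:plane}
   \partial_3u_3=\vartheta-g,\qquad \Delta'u_3=-\partial_3g,\qquad
   (m-1)[\mu]\,u_3=-\partial_3\bigl(x\cdot[\mu u]\bigr).
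\end{equation}
Since $V_3=u_3$ on the plane, the last equation, \eqref{eq:Fischer}, and
\eqref{eq:theta} give
\[
   \|V_3|_{x_3=0}\|\leq Cm^{-1/2}Q .
\]
By the first two equations in \eqref{eq:plane}, the harmonic polynomial
$\partial_3V_3$ has the trace $(1+k)\vartheta-g$ and the normal derivative
$-\Delta'V_3=\partial_3g$ on the plane. Hence it is the sum of the even part
of $(1+k)\vartheta-g$ and the odd part of $g$ with respect to $x_3$, and
\eqref{eq:theta} yields
\[
   \|\partial_3V_3\|\leq Cm^{-1/2}Q .
\]
The last inequality in \eqref{eq:Fischer} now shows that
$\|\nu\cdot V_\pm\|\leq Cm^{-1/2}Q$ for each of the three normals $\nu$. They
form a basis, and so $Q\leq Cm^{-1/2}Q$. For large $m$ this forces $Q=0$, and
then $u_\pm=0$ by \eqref{eq:theta}.
\end{proof}

We write $\Lambda_f(\emptyset)$ for the data of the body without inclusion.

\begin{theorem}\label{Thm:3D}
Let two polyhedral inclusions, with possibly different moduli, satisfy
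$\Lambda_f(\D)=\Lambda_f(\Dt)\neq\Lambda_f(\emptyset)$. Then their convex
hulls coincide, and $\D=\Dt$ if both are convex. The condition
$\Lambda_f(\D)\neq\Lambda_f(\emptyset)$ holds for every $f\neq0$ when
$(\mu_--\mu_+)(K_--K_+)>0$.
\end{theorem}

\begin{proof}
If the convex hulls differ, then some extreme point $v$ of the convex hull of
$\overline{\D\cup\Dt}$ lies in the closure of only one inclusion, say $\D$.
Near $v$ the set $\D$ is a polyhedral cone. This cone and its exterior are
connected because $\D$ is Lipschitz. The normals of its faces span $\R^3$,
for otherwise the cone would be invariant along a line and $v$ would not be
extreme.

Identity \eqref{eq:G} holds as before, so $\tilde u$ continues $u_+$
analytically to a neighborhood of $v$. Choose one face at $v$. The
Cauchy-Kovalevskaya theorem provides a solution of the interior Lam\'e system
near $v$ which has the same displacement and traction as $u_+$ on the plane
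of this face. By Holmgren's theorem it agrees with $u_-$ near the face, and
hence in the cone. Thus both $u_\pm$ are analytic at $v$, and the
transmission conditions extend from the faces to their planes. They hold for
each homogeneous term of the Taylor series, so $u_+$ is a polynomial by
Lemma~\ref{Lem:3D}. This polynomial represents $u$ in all of
$\Omega\setminus\overline\D$, and it solves the exterior Lam\'e system in
$\Omega$. Therefore $\Lambda_f(\D)=\Lambda_f(\emptyset)$, which was excluded.

The last assertion is the usual energy comparison, cf.~\cite{AMR02}. Let
$u_0$ be the solution without inclusion, and let $a$ and $a_0$ be the energy
forms with and without inclusion. If the data agree, then $u=u_0$ outside
$\D$, so $f$ does the same work on $u$ and on $u_0$. Testing both weak
formulations with $u$ and $u_0$ gives
\[
   a_0(u-u_0,u-u_0)=-(a-a_0)(u,u),\qquad a(u-u_0,u-u_0)=(a-a_0)(u_0,u_0).
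\]
Under the stated assumption $a-a_0$ is a definite quadratic form of the
strain in $\D$. One of the two identities then implies that $u=u_0$ and
$\sym u_0=0$ in $\D$. By analyticity $\sym u_0=0$ in $\Omega$, and this means
that $f=0$.
\end{proof}

\end{document}
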